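# The waiting time for Brownian bridge embedded in Brownian motion by a spacetime shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pitman and Tang proved that Brownian motion $B$ admits a random time $T\ge0$ such that $(B_{T+u}-B_T;\,0\le u\le1)$ is standard Brownian bridge. We construct such a time for which $T+1$ is a stopping time of $B$, $\mathbb ET=1$, and $\mathbb P(T>t)\le C\,\mathbb P(F>t)$, where $F$ is the first $t$ with $B_{t+1}=B_t$. No stopping rule has a smaller mean, and no embedding has a tail smaller than that of $F$. The constant $C$ can be replaced by $1+o(1)$ if one may look into the future, and not otherwise. The results extend to bridges ending at any level $x$, with least mean $2e^{x^2/2}-1$. We also show that the path seen at time $F$ is singular with respect to Brownian bridge, which answers a question of Pitman and Tang.

## 1. Introduction and main results

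Let $(B_t;\,t\ge0)$ be standard Brownian motion. Its moving-window process
$$X_t:=(B_{t+u}-B_t;\ 0\le u\le 1)$$
takes values in the space $\mathcal C_0[0,1]$ of continuous paths starting at $0$. Pitman and Tang [10, Theorem 1.3] proved that $X_T$ is standard Brownian bridge for some random time $T\ge0$. Their first proof gives no bound on $T$. Their second proof, due to Thorisson, gives an explicit time, but its mean is infinite (Remark 2.3). This raises the following question.

**Question 1.1.** How small can such a time $T$ be?

We treat all endpoints at once. Fix $x\in\mathbb R$, and let $\mu$ be the distribution of Brownian bridge of length $1$ from $0$ to $x$.

An *embedding time* is a finite random time $T\ge0$, possibly defined on an extended probability space, such that $X_T$ has distribution $\mu$. It is *adapted* if $T+1$ is a stopping time of some filtration in which $B$ is a Brownian motion. In that case the bridge is recognized as soon as it is complete, possibly with the help of randomization. It is *natural* if this filtration can be taken to be $(\mathcal F_t)$, the usual augmentation of the filtration of $B$.

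The endpoint of $X_t$ is the Slepian process $S_t:=B_{t+1}-B_t$. So every embedding time is at least
$$F:=\inf\{t\ge0;\ S_t=x\}.$$
The distribution of $F$ was computed by Shepp [15]. Its tail decays exponentially, at a rate which is numerically about $1.597$ when $x=0$ [8]. Throughout, $C$ and $c$ denote positive constants, which may depend on $x$ and change from line to line.

**Theorem 1.2.**

1. *There is a natural embedding time $T$ such that*
$$\mathbb ET=2e^{x^2/2}-1\qquad\text{and}\qquad \mathbb P(T>t)\le C\,\mathbb P(F>t)\quad\text{for all }t\ge0 .$$
2. *Every adapted embedding time $T$ satisfies*
$$\mathbb ET\ge 2e^{x^2/2}-1\qquad\text{and}\qquad \liminf_{t\to\infty}\frac{\mathbb P(T>t)}{\mathbb P(F>t)}>1 .$$

Thus an observer needs on average exactly two units of time to see a complete standard Brownian bridge. An observer who may look ahead can also remove the constant from the tail.

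**Theorem 1.3.** *There is an embedding time $T$, which is a measurable function of $B$, such that*
$$\mathbb P(F>t)\le\mathbb P(T>t)\le(1+Ce^{-ct})\,\mathbb P(F>t)\quad\text{for all }t\ge0 .$$

One might hope for more. Pitman and Tang [10, Question 1.2] asked, for $x=0$, whether the bridge-like process $X_F$ has distribution $\mu$, and if not, whether $\mu$ is absolutely continuous with respect to its distribution. Both answers are negative, and a bounded delay after $F$ does not suffice either.

**Theorem 1.4.**

1. *The distribution of $X_F$ is singular with respect to $\mu$. Consequently, every embedding time satisfies $T>F$ almost surely.*
2. *For every embedding time $T$ and all $0<\delta\le t$, we have $\mathbb P(F\le\delta,\,T>t)>0$. In particular, $T-F$ is unbounded, and $\mathbb P(T>t)>\mathbb P(F>t)$ for all $t>0$.*

To prove Theorem 1.2(1), we stop at rate $(1+t)^2a(X_t)$ per unit of local time of $S$ at $x$. The increasing factor $(1+t)^2$ produces the tail of $F$. The function $a$ is adjusted by a monotone iteration, in the manner of iterative proportional fitting, which in the limit produces both the distribution $\mu$ and the least mean.

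We now turn to related work. Thorisson's time comes from the theory of unbiased shifts of Last, Mörters and Thorisson [4], which was extended to excursions by Last, Tang and Thorisson [5]. Mörters and Redl [7] proved that the shifts of [4] are optimal for concave costs. That theory also prescribes the distribution of the path before $T$, which Question 1.1 does not.

General existence criteria for stopping a Markov process with a given distribution go back to Rost [12]. The least mean was studied for discrete-time chains by Baxter and Chacon [2] and by Lovász and Winkler [6]. Döring, Gonon, Prömel and Reichmann [3] treated finite-mean embeddings in Lévy processes. We borrow three ideas from this literature: comparing occupation measures, stopping at a rate given by a ratio of densities, and certifying optimality by a halting state. Theorem 4.1 below is an analog of the fastest strong stationary times of Aldous and Diaconis [1].

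The constant $2$ also has a discrete precursor. Pitman and Tang [9, Section 2.3] bounded by $(4+o(1))n$ the mean wait for the first, non-uniform, bridge of length $2n$ in simple random walk. Their column sums correspond to the function $\int_0^1\rho_s\,ds$ used below.

**Organization of the paper.**

- Section 2 develops the tools we need on local times of the Slepian process.
- Section 3 proves the lower bounds, Theorems 1.4 and 1.2(2).
- Section 4 gives an explicit embedding of least mean, and then proves Theorem 1.2(1).
- Section 5 proves Theorem 1.3.

## 2. The Slepian process and its local times

Subsection 2.1 describes the path seen from a typical visit of $S$ to $x$. Subsection 2.2 defines the stopping rules we use, and Subsection 2.3 estimates their tails.

By symmetry we assume $x\ge0$, and we put $\beta:=e^{x^2/2}$. It is convenient to extend $B$ to a two-sided Brownian motion, although none of our times will depend on its negative half. The process $X$ is stationary, and its restrictions to intervals at distance at least $1$ from each other are independent.

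Write $\Lambda(t):=\mathbb P(F>t)$, so that $\Lambda(t)=1$ for $t\le0$. Since $\Lambda(2n)\le\Lambda(1)^n$ and $\Lambda(1)<1$,
$$\Lambda(t)\le Ce^{-ct}.\tag{2.1}$$

We use the following result of Shepp; see also [10, Subsection 4.1].

**Theorem 2.1** [14]. *Let $\mathbb W_y$ be the distribution of $(y+\sqrt2B_u;\,0\le u\le1)$. The distribution of $(S_u;\,0\le u\le1)$ has density $\pi^{-1/2}\exp(-(w(0)+w(1))^2/4)$ with respect to $\int_{\mathbb R}\mathbb W_y\,dy$.*

### 2.1. Local times and their Palm measure

Let $\phi$ be the standard normal density. By Theorem 2.1, the measures
$$\Gamma_\epsilon(dt):=\frac{1(|S_t-x|\le\epsilon)}{2\epsilon\,\phi(x)}\,dt$$
converge vaguely as $\epsilon\to0$, almost surely, to a diffuse measure $\Gamma$ carried by $\mathcal Z:=\{t;\,S_t=x\}$. We set $\Gamma:=0$ on the shift-invariant null event where this fails.

For $t\in\mathbb R$ and $w\in\mathcal C_0[0,1]$, let $\mathbb P^t_w$ be the distribution of $B$ given $X_t=w$. Under it, the increments before $t$ and those after $t+1$ are those of two independent Brownian motions. Put $\mathbb P^t:=\int\mathbb P^t_w\,\mu(dw)$. "Almost every $(t,w)$" refers to the measure $dt\,\mu(dw)$. Define
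$$\rho_s(w):=\frac{\beta}{\sqrt s}\exp\Big(-\frac{(x-w(1-s))^2}{2s}\Big),\qquad \kappa(s):=\frac\beta{\sqrt s}\qquad\text{for }0<s<1,$$
and $\rho_s(w):=\kappa(s):=1$ for $s\ge1$. Then $\phi(x)\rho_s(w)$ is the density at $x$ of $S_{t-s}$ under $\mathbb P^t_w$. Note that $\rho_s\le\kappa(s)$ and $\int_0^1\kappa(s)\,ds=2\beta$.

**Lemma 2.2.**

1. *For every measurable process $\Psi\ge0$,*
$$\mathbb E\int\Psi_t\,\Gamma(dt)=\iint \mathbb E^t_w[\Psi_t]\,\mu(dw)\,dt .$$
2. *For $\mu$-almost every $w$ and all $t$, the mean measure of $\Gamma$ on $(-\infty,t)$ under $\mathbb P^t_w$ is $\rho_{t-r}(w)\,dr$.*
3. *Let $\Psi_r\ge0$ depend only on the increments before $r+1$, and $\Theta_{r,t}\ge0$ only on those after $r$, both being jointly measurable. Put $\psi_r(w):=\mathbb E^r_w\Psi_r$. Then for almost every $(t,w)$ with $t>0$,*
$$\mathbb E^t_w\int_0^t\Psi_r\,\Theta_{r,t}\,\Gamma(dr)=\mathbb E^t_w\int_0^t\psi_r(X_r)\,\Theta_{r,t}\,\Gamma(dr).$$

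*Proof.* (1) This is the Palm computation of [10, Subsection 5.1], applied to the whole path. For $0<|r-s|\le1$, the density of $(S_r,S_s)$ is at most $C|r-s|^{-1/2}$. Hence $\Gamma_\epsilon(I)$ is bounded in $L^2$ for each bounded interval $I$. If $\Psi$ is bounded, continuous in time and path, and zero for large $|t|$, we may therefore let $\epsilon\to0$ in
$$\mathbb E\int\Psi_t\,\Gamma_\epsilon(dt)=\int dt\,\frac1{2\epsilon}\int_{x-\epsilon}^{x+\epsilon}\frac{\phi(y)}{\phi(x)}\,\mathbb E[\Psi_t\mid S_t=y]\,dy .$$
Such functions $\Psi$ determine both measures.

(2) By (1) and shift invariance, $\Gamma_\epsilon\to\Gamma$ holds $\mathbb P^t_w$-almost surely, for $\mu$-almost every $w$ and all $t$. Under $\mathbb P^t_w$, the process $(X_r;\,r\le t-1)$ has the same distribution as under $\mathbb P$. For $0\le s\le1$, $S_{t-s}$ is $w(1-s)$ plus a Brownian motion. Its two-point densities are at most $(s(s'-s))^{-1/2}$ for $s<s'$, so $\Gamma_\epsilon[t-1,t]$ is bounded in $L^2(\mathbb P^t_w)$. The mean measures therefore converge, and dominated convergence identifies the limit.

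(3) Integrate the left side against $f(t,w)\,dt\,\mu(dw)$, where $f\ge0$. By (1) and Fubini's theorem, the result is
$$\mathbb E\int_0^\infty\Psi_r\,\Xi_r\,\Gamma(dr),\qquad\text{where }\ \Xi_r:=\int_r^\infty f(t,X_t)\,\Theta_{r,t}\,\Gamma(dt).$$
The variables $\Psi_r$ and $\Xi_r$ are independent under $\mathbb P^r_w$. By (1) again, we may replace $\Psi_r$ by $\psi_r(X_r)$. ∎

Part (1) also takes care of null sets. A $\mathbb P$-null event is $\mathbb P^t_w$-null for almost every $(t,w)$. Likewise, a null set of pairs $(t,w)$ is almost surely avoided by $(t,X_t)$ for $\Gamma$-almost every $t$.

The time reversal $B_u\mapsto B_1-B_{1-u}$ preserves $\mathbb P^0$ and turns $S_s$ into $S_{-s}$. So (2) gives, for $\mu$-almost every $w$,
$$\mathbb E^0_w\,\Gamma[-\eta,\eta]\le4\beta\sqrt\eta\qquad\text{for }0<\eta\le1.\tag{2.2}$$

**Remark 2.3.** For $x=0$, Thorisson's embedding time [10, Subsection 5.4] is $T=\inf\{t>0;\,\Gamma[0,t]=t\}$. The event $\{T+1>t\}$ depends only on the increments before $t$, so Lemma 2.2(1) gives $\mathbb E\Gamma[0,T+1]=\mathbb ET+1$. On the other hand, $\Gamma[0,T]=T$. By the strong Markov property, time reversal and Lemma 2.2(2),
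$$\mathbb E\,\Gamma[T,T+1]=\int_0^1\!\!\int\rho_s\,d\mu\,ds=\int_0^1\frac{ds}{\sqrt{s(2-s)}}=\frac\pi2 .$$
Hence $\mathbb ET+1=\mathbb ET+\pi/2$, which forces $\mathbb ET=\infty$.

### 2.2. Stopping at a rate proportional to local time

It is observed in [9] that external randomization can be avoided by discarding the first unit of time. We cannot afford that delay, so we use only the part of the path which the window has already left at time $F$.

Let $\mathcal H:=\sigma(F,\,X_{F+s};\,s\ge0)$. The restrictions of $\mathcal Z$ and $\Gamma$ to $[0,\infty)$ are $\mathcal H$-measurable.

**Lemma 2.4.** *There is a standard exponential variable $\mathbf e$, independent of $\mathcal H$, such that $\mathbf e\,1(F\le t)$ is $\mathcal F_{t+1}$-measurable for every $t\ge0$.*

*Proof.* The events $D_1:=\{F>1/2\}$ and $D_n:=\{2^{-n}<F\le2^{1-n}\}$, $n\ge2$, form a partition up to a null set. Fix $n$, put $\epsilon:=2^{-n}$, and let $\mathcal Y$ be the $\sigma$-field of the increments after $\epsilon$. Then $D_n$ is the intersection of $\{F>\epsilon\}$ with an event in $\mathcal Y$.

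The event $\{F>\epsilon\}$ is determined by $X_\epsilon$ and $(B_s;\,0\le s\le\epsilon)$, and the latter is independent of $\mathcal Y$. So given $\mathcal Y$ and $D_n$, the distribution function of $B_\epsilon$ is $H_n(\cdot,X_\epsilon)$, where
$$H_n(y,w):=\mathbb P^\epsilon_w(B_\epsilon\le y\mid F>\epsilon).$$
This function is continuous in $y$. Hence $U:=H_n(B_\epsilon,X_\epsilon)$ is uniform on $[0,1]$ given $\mathcal Y$ and $D_n$.

Define $U$ in this way on each $D_n$. On $D_n$, the variables generating $\mathcal H$ agree with $\mathcal Y$-measurable ones, so $U$ is independent of $\mathcal H$. Finally, $D_n\cap\{F\le t\}$ belongs to $\mathcal F_{t+1}$ and is empty unless $2^{-n}<t$. So $\mathbf e:=-\log U$ has the required properties. ∎

Let $k_t(w)\ge0$ be a measurable function such that
$$A_t:=\int_0^tk_s(X_s)\,\Gamma(ds)$$
is almost surely finite for all $t\ge0$. Define
$$T_k:=\inf\{t\ge0;\ A_t>\mathbf e\},\qquad p^k_t(w):=\mathbb E^t_w\,e^{-A_t}.$$
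Since $\{T_k<t\}=\{F\le t,\,A_t>\mathbf e\}$, the time $T_k+1$ is an $(\mathcal F_t)$-stopping time, possibly infinite. Given $\mathcal H$, the distribution of $T_k$ on $[0,\infty)$ is $e^{-A_t}dA_t$. So by Lemma 2.2(1),
$$\mathbb P(T_k>t)=\mathbb Ee^{-A_t},\qquad \mathbb P(T_k\in dt,\ X_{T_k}\in dw)=k_t(w)\,p^k_t(w)\,dt\,\mu(dw).\tag{2.3}$$
These formulas also hold if $\mathbf e$ is independent of $B$.

### 2.3. Small local time versus no visit

We use Slepian's inequality [16] in the following form. If $V$ is a continuous Gaussian process with nonnegative covariances and arbitrary mean, and $I,J$ are compact intervals, then
$$\mathbb P(V<x\text{ on }I\cup J)\ge\mathbb P(V<x\text{ on }I)\,\mathbb P(V<x\text{ on }J).\tag{2.4}$$

For $t\ge0$, let $\Lambda_+(t):=\mathbb P(S<x\text{ on }[0,t])$. Since $x\ge0$, symmetry gives $\Lambda_+\le\Lambda\le2\Lambda_+$. By (2.4), $\Lambda_+(s+t)\ge\Lambda_+(s)\Lambda_+(t)$. In particular $\Lambda_+>0$, and $\Lambda(s-2)\le2\Lambda_+(s)/\Lambda_+(2)$ for $s\geq 0$. With $C_0:=4/\Lambda_+(2)^2$, we obtain
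$$\Lambda(s-2)\,\Lambda(t-2)\le C_0\,\Lambda(s+t)\qquad\text{for }s,t\ge0.\tag{2.5}$$

**Lemma 2.5.** *For $0\le \ell\le1$ and $\lambda>0$, we have $\mathbb E[e^{-\lambda\Gamma[0,\ell]};\,F\le\ell]\le1/\lambda$.*

*Proof.* Let $M$ be the maximum of Brownian motion on $[0,\ell]$, and put $z:=(x-y)/\sqrt2$. Under $\mathbb W_y$, consider the indicator that $x$ is hit by time $\ell$, together with the occupation density at $x$ up to time $\ell$. By the strong Markov property and Lévy's theorem [11, Chapter VI], this pair is distributed as $(1(M\ge|z|),\,(M-|z|)_+/\sqrt2)$. By Theorem 2.1, the expectation in the lemma is at most
$$\sqrt{\frac2\pi}\ \mathbb E\int_{-M}^M\exp\Big(-\frac{\lambda(M-|z|)}{\sqrt2\,\phi(x)}\Big)dz\le\frac{4\phi(x)}{\sqrt\pi\,\lambda}\le\frac1\lambda .\qquad∎$$

On the event $\{F\le t\}$, let $G_t$ be the last point of $\mathcal Z$ in $[0,t]$.

**Proposition 2.6.** *Let $\lambda_j>0$ satisfy $\sum_{j\ge0}1/\lambda_j<\infty$. Put $Y_t:=\exp(-\int_0^t\lambda_{\lfloor s\rfloor}\,\Gamma(ds))$ for $t\ge0$, and $Y_t:=1$ for $t<0$. There is a constant $C$, depending on $(\lambda_j)$, such that*
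$$\mathbb EY_t\le C\Lambda(t),\tag{2.6}$$
*and, for all integers $0\le j\le t$ and all $\lambda>0$,*
$$\mathbb E\big[Y_{j-1}\,e^{-\lambda\Gamma[j,(j+1)\wedge t]};\ F\le t,\ \lfloor G_t\rfloor=j\big]\le C\Lambda(t)/\lambda.\tag{2.7}$$

*Proof.* Let $r(t):=\mathbb EY_t/\Lambda(t)$. On the event in (2.7), the set $\mathcal Z$ meets $[j,(j+1)\wedge t]$ and misses $[j+2,t]$. These two intervals and $[0,j-1]$ are at distance at least $1$ from each other, whenever they are nonempty. By independence, Lemma 2.5 and (2.5), the left side of (2.7) is at most
$$\mathbb EY_{j-1}\cdot\lambda^{-1}\cdot\Lambda(t-j-2)\le C_0\,r(j-1)\,\Lambda(t)/\lambda.\tag{2.8}$$
Take $\lambda=\lambda_j$, sum over $j$, and add the contribution of $\{F>t\}$. This gives
$$r(t)\le1+C_0\sum_{0\le j\le t}r(j-1)/\lambda_j .$$
Since $r(-1)=1$, induction yields $r(t)\le\prod_{0\le j\le t}(1+C_0/\lambda_j)$, which is bounded. This proves (2.6), and then (2.7) follows from (2.8). ∎

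## 3. Lower bounds for embedding times

We first study the obstructions which apply to all embedding times, and then those specific to adapted ones.

### 3.1. The bridge-like process, and the delay after $F$

*Proof of Theorem 1.4(1).* For a continuous function $v$ on some interval $[0,s_0]$, put
$$\chi(v):=\lim_{\epsilon\to0}\frac1{\log(1/\epsilon)}\int_\epsilon^{s_0}v(s)\,s^{-3/2}ds$$
when the limit exists. It does not depend on $s_0>0$.

If $W$ is Brownian motion in any dimension, then $(e^{r/2}W_{e^{-r}})$ is stationary and ergodic. So almost surely, $\chi=0$ for linear Brownian motion, and $\chi(R)=\mathbb ER_1=\sqrt{8/\pi}$ for a three-dimensional Bessel process $R$ started at $0$. Write $\check w(s):=w(1)-w(1-s)$. By local absolute continuity with respect to Brownian motion, $\chi(\check w)=0$ for $\mu$-almost every $w$.

Now fix $a\in\{0,\frac12,1,\dots\}$, and define two independent Brownian motions by
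$$W^\pm_u:=\frac{(B_{a+1+u}-B_{a+1})\pm(B_{a+u}-B_a)}{\sqrt2},\qquad0\le u\le\tfrac12 .$$
Then $S_{a+u}=S_a+\sqrt2W^-_u$. On the event $\{a<F<a+\frac12\}$, the time $\sigma:=F-a$ is the first passage time of $W^-$ at $(x-S_a)/\sqrt2$, and
$$\sqrt2\,\check X_F(s)=(W^+_\sigma-W^+_{\sigma-s})+(W^-_\sigma-W^-_{\sigma-s})\qquad\text{for }0\le s\le\sigma .$$

Given $(W^+,W^-)$, the variable $S_a$ has a density, because it contains the independent summand $B_{a+1}-B_{a+1/2}$. For almost sure statements we may therefore treat $S_a$ as a constant different from $x$. Extend $W^\pm$ to all positive times. The first term above is then a Brownian motion given $\sigma$. By Williams' time reversal theorem [11, Chapter VII, Corollary 4.6], the second term is, up to sign, a three-dimensional Bessel process run until a last passage time.

Taking the union over $a$, we get $|\chi(\check X_F)|=2/\sqrt\pi$ almost surely. Every embedding time has $\chi(\check X_T)=0$ almost surely, so $T\neq F$. ∎

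*Proof of Theorem 1.4(2).* We show that tall bridges are too often the only ones available. We may assume $t\ge1$. Put $Z(w):=w(\frac12)-\frac x2$, which is $\mathcal N(0,\frac14)$ under $\mu$, and let $\Delta(u):=(1-|2u-1|)_+$.

Under $\mathbb P^0$ we can write $B=\widetilde B+Z_0\Delta$. Here $Z_0:=Z(X_0)$, and $\widetilde B$ is an independent two-sided Brownian motion conditioned on $\widetilde B_{1/2}=x/2$ and $\widetilde B_1=x$. If $\widetilde S$ is the Slepian process of $\widetilde B$, then
$$S_s=\widetilde S_s-Z_0\,\mathrm{sgn}(s)\,\Delta(|s|).\tag{3.1}$$

Let $E_0$ be the event that $\widetilde S>x$ on $[-t,-\frac12]$ and $\widetilde S<x$ on $[\frac12,t]$. The pieces of $\widetilde B$ outside $[0,1]$ are free Brownian motions, and Wiener measure has full support. So $3c_0:=\mathbb P^0(E_0)>0$.

Consider the six processes $V_s:=\widetilde B_{a\pm s}-\widetilde B_a$, $0\le s\le\frac12$, with $a\in\{0,\frac12,1\}$. Each is distributed as a Brownian motion $W$ plus a random linear function. By scaling, $M\sup_{s\ge0}(|W_s|-Ms/4)$ is a finite variable whose distribution does not depend on $M$. So there is $K$ such that for all large $M$, with probability at least $1-c_0$, all six processes satisfy
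$$|V_s|\le K/M+Ms/2\qquad\text{for }0\le s\le\tfrac12.\tag{3.2}$$

Condition on $M\le Z_0\le M+1$. Suppose that $E_0$ and (3.2) hold, and let $s\in\mathcal Z\cap[-t,t]$. By (3.1), we have $|s|<\frac12$ and
$$2M|s|\le|\widetilde S_s-x|\le2K/M+M|s| .$$
Thus $|s|\le\eta:=2K/M^2$. Using (3.2) again, for large $M$,
$$Z(X_s)\ge Z_0(1-4\eta)-4K/M\ge M-12K/M .$$
Moreover, by (2.2) and Markov's inequality, there is $K'$ independent of $M$ such that $\Gamma[-\eta,\eta]\le K'/M$ with conditional probability at least $1-c_0$.

Let $D$ be the event that $F\le\delta$, that $\Gamma[0,\delta]\le K'/M$, and that $Z(X_s)\ge M-12K/M$ for all $s\in\mathcal Z\cap[0,t]$. Shifting the above argument, we get $\mathbb P^r(D)\ge c_0\,\mu(M\le Z\le M+1)$ for $0\le r\le\delta$. By Lemma 2.2(1),
$$\frac{K'}M\,\mathbb P(D)\ge\mathbb E\big[\Gamma[0,\delta];D\big]\ge\delta c_0\,\mu(M\le Z\le M+1).$$
The Gaussian ratio $\mu(Z\ge M-12K/M)/\mu(M\le Z\le M+1)$ stays bounded as $M\to\infty$. So for large $M$,
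$$\mathbb P(D)>\mu(Z\ge M-12K/M)\ge\mathbb P(D,\ T\le t).\qquad∎$$

### 3.2. Adapted embedding times

Let $T$ be an adapted embedding time, with filtration $(\mathcal G_t)$. By the strong Markov property at $T+1$, the process $(B_{T+u}-B_T;\,u\ge0)$ is Brownian motion conditioned to be at $x$ at time $1$. Let $\mathbb P^{\mathbf W}$ be Wiener measure on $\mathcal C_0[0,1]$. Bayes' formula gives
$$\mathbb P(X_{T+s}\in dw)=\rho_s(w)\,\mathbb P^{\mathbf W}(dw)\qquad\text{for }s>0.\tag{3.3}$$
If $T$ is independent of $X_T$, then (3.3) also holds conditionally on $T$.

**Lemma 3.1.** *Let $m$ be a measure on $(0,\infty)$. If $\int\rho_s(w)\,m(ds)\le b$ for $\mathbb P^{\mathbf W}$-almost every $w$, then $\int\kappa\,dm\le b$.*

*Proof.* Each $\rho_s$ is continuous and $\mathbb P^{\mathbf W}$ has full support. By Fatou's lemma, the hypothesis therefore holds for every $w$. If $w_n=x$ on $[1/n,1]$, then $\rho_s(w_n)\to\kappa(s)$ for all $s>0$. Apply Fatou's lemma again. ∎

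*Proof of Theorem 1.2(2).* The event $\{T+1>t\}\in\mathcal G_t$ is independent of $X_t$. So for every measurable $f\ge0$, by (3.3),
$$\mathbb E[T+1]\int f\,d\mathbb P^{\mathbf W}=\mathbb E\int_0^{T+1}f(X_t)\,dt\ge\mathbb E\int_0^1f(X_{T+s})\,ds=\int f\,\Big(\int_0^1\rho_s\,ds\Big)\,d\mathbb P^{\mathbf W}.$$
Hence $\int_0^1\rho_s\,ds\le\mathbb E[T+1]$ almost everywhere. Lemma 3.1 gives $\mathbb E[T+1]\ge2\beta$.

For the tail, recall that $T>F$ almost surely. By Theorem 2.1, $S$ takes values below $x$ immediately after $F$. So for some rational $s$, the event
$$D:=\{F\le s<T,\ S_s<x\}\in\mathcal G_{s+1}$$
has positive probability. Given $\mathcal G_{s+1}$, the process $(S_r;\,r\ge s)$ is Gaussian with nonnegative covariances. By (2.4), for $t\ge s+1$,
$$\mathbb P(S<x\text{ on }[s,t]\mid\mathcal G_{s+1})\ge\mathbb P(S<x\text{ on }[s,s+1]\mid\mathcal G_{s+1})\,\Lambda_+(t-s-1).$$
The first factor on the right is positive on $D$, since Wiener measure has full support. The second is at least $\Lambda(t)/2$. If $D$ occurs and $S<x$ on $[s,t]$, then $F\le t<T$. Therefore
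$$\mathbb P(T>t)-\Lambda(t)=\mathbb P(F\le t<T)\ge c_T\,\Lambda(t)\qquad\text{for }t\ge s+1,$$
where $c_T>0$ does not depend on $t$. ∎

## 4. Brownian bridge embedded at a stopping time

In Subsection 4.1 we attain the least mean by a closed formula, which will also serve as a building block in Section 5. In Subsection 4.2 we attain the least mean and the optimal order of the tail together.

### 4.1. An explicit embedding

Consider the driftless subordinator with Lévy measure $\frac\beta2s^{-3/2}1(0<s<1)\,ds+(\beta-1)\delta_1(ds)$. The tail of this measure is $\kappa-1$. At an independent standard exponential time, the subordinator has a density $g$, and $\int_Ig>0$ for every nondegenerate interval $I\subset[0,\infty)$; see [13, Theorems 27.7 and 24.10]. The mean of $g$ is $\int(\kappa-1)=2\beta-1$, and
$$\int_0^\infty e^{-\lambda t}g(t)\,dt=\Big(\lambda\int_0^\infty e^{-\lambda s}\kappa(s)\,ds\Big)^{-1}=\Big(e^{-\lambda}+\beta\lambda\int_0^1\frac{e^{-\lambda s}}{\sqrt s}\,ds\Big)^{-1}.$$
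Thus $g*\kappa=1$ almost everywhere on $(0,\infty)$. Define
$$p^*_t(w):=\int_0^tg(r)\,\big(\kappa(t-r)-\rho_{t-r}(w)\big)\,dr .$$

**Theorem 4.1.** *The time*
$$T_*:=\inf\Big\{t\ge0;\ \int_0^t\frac{g(s)}{p^*_s(X_s)}\,\Gamma(ds)>\mathbf e\Big\}$$
*is a natural embedding time. It has density $g$ and is independent of $X_{T_*}$. Every adapted embedding time $T$ which is independent of $X_T$ satisfies $\mathbb P(T>t)\ge\mathbb P(T_*>t)$ for all $t$.*

*Proof.* Put $k_t(w):=g(t)/p^*_t(w)$, with $k:=0$ where $p^*=0$. Let $N_t:=\int_0^tg(s)\,\Gamma(ds)$, so that $\mathbb EN_t\le1$.

We first check that $A_t$ is finite. Almost surely, all level sets of $B$ have Lebesgue measure zero. Hence for every $t>0$, we have $\rho_s(X_t)<\kappa(s)$ for almost every $s<1$, and so $p^*_t(X_t)>0$. By Fatou's lemma, $t\mapsto p^*_t(X_t)$ is lower semicontinuous. It is therefore bounded away from $0$ on compact subsets of $(0,\infty)$. Since $F>0$, it follows that $A_t<\infty$. Also $dN_s=p^*_s(X_s)\,dA_s$.

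By Lemma 2.2(2) and $g*\kappa=1$,
$$\mathbb E^t_wN_t=1-p^*_t(w)\qquad\text{for almost every }(t,w).\tag{4.1}$$
Integration by parts gives
$$\int_0^tN_s\,e^{-(A_t-A_s)}dA_s=N_t-\int_0^te^{-(A_t-A_s)}dN_s .$$
By Lemma 2.2(3) and (4.1), the left side has the same $\mathbb P^t_w$-expectation as
$$\int_0^t\big(1-p^*_s(X_s)\big)\,e^{-(A_t-A_s)}dA_s=1-e^{-A_t}-\int_0^te^{-(A_t-A_s)}dN_s .$$
The last integral is at most $N_t$, so its expectation is finite and cancels. We obtain
$$p^k_t(w)=1-\mathbb E^t_wN_t=p^*_t(w)\qquad\text{for almost every }(t,w).$$
By (2.3), the pair $(T_*,X_{T_*})$ has distribution $g(t)\,dt\,\mu(dw)$.

Finally, let $T$ be as in the last assertion, with distribution $\nu$. By (3.3), the measure $\mathbb P(T<t,\,X_t\in dw)$ has density $\int_{[0,t)}\rho_{t-r}(w)\,\nu(dr)$ with respect to $\mathbb P^{\mathbf W}$. This density is at most $1$. So Lemma 3.1 gives $\nu*\kappa\le1$. Convolving with $g$, we get $\nu[0,t)\le\int_0^tg$ for almost every $t$, and hence $\nu[0,t]\le\int_0^tg$ for every $t$. ∎

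**Remark 4.2.** For $x=0$, Itô's excursion theory identifies $g$ as the density of the starting time of the first Brownian excursion longer than $1$.

### 4.2. Least mean and optimal tail

*Proof of Theorem 1.2(1).*

**Step 1: a monotone iteration.** Fix $q>0$. We define bounded measurable functions $a_n$ on $\mathcal C_0[0,1]$, starting from $a_0:=0$. Given $a_n$, let $T_n$ and $p^n$ be the time $T_k$ and the function $p^k$ for the rate $k_t(w)=(1+t)^2a_n(w)$. Put
$$J_n(w):=\int_0^\infty e^{-qt}(1+t)^2p^n_t(w)\,dt,\qquad a_{n+1}:=\min\{n+1,\ 1/J_n\}.$$

Increasing $a_n$ or $q$ decreases $J_n$. By induction, $a_n$ is nondecreasing in both $n$ and $q$. So as $n\to\infty$, there are limits
$$J_n\downarrow J,\qquad a_n\uparrow1/J\in[0,\infty],\qquad T_n\downarrow T^q .$$
As $q\downarrow0$ along the sequence $1/j$, the times $T^q$ increase to a limit $T$. The filtration is right-continuous, so $T+1$ is an $(\mathcal F_t)$-stopping time. We show that $T$ has the required properties.

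Let $h_n:=a_nJ_n$. Since $a_n\le a_{n+1}\le1/J_n$, we have $h_n\le1$. By (2.3),
$$\mathbb E[e^{-qT_n};\ X_{T_n}\in dw]=h_n(w)\,\mu(dw)\le\mu(dw).\tag{4.2}$$

**Step 2: the mean.** On the set $\{J>0\}$ we have $h_n\to1$. But
$$\int h_n\,d\mu=\mathbb Ee^{-qT_n}\le\mathbb Ee^{-qF}<1 .$$
Hence $\mu(J=0)>0$. This set plays the role of a halting state.

Apply Lemma 2.2(3) to the identity $1-e^{-A_t}=\int_0^te^{-A_r}dA_r$, and shift time by $t$. For almost every $(t,w)$, this gives
$$1-p^n_t(w)=\mathbb E^0_w\int_{-t}^0(1+t+r)^2\,a_n(X_r)\,p^n_{t+r}(X_r)\,\Gamma(dr).$$
Multiply by $e^{-qt}$ and integrate over $t>0$. For $\mu$-almost every $w$,
$$\frac1q-J_n(w)\le\frac1q-\int_0^\infty e^{-qt}p^n_t(w)\,dt=\mathbb E^0_w\int_{-\infty}^0e^{qr}h_n(X_r)\,\Gamma(dr).$$

By Lemma 2.2(2) and $h_n\le1$, the interval $[-1,0]$ contributes at most $2\beta$ to the right side. On $(-\infty,-1]$, the process $X$ has the same distribution under $\mathbb P^0_w$ as under $\mathbb P$. By Lemma 2.2(1), this part contributes $q^{-1}e^{-q}\int h_n\,d\mu$. Therefore
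$$\frac{1-\mathbb Ee^{-q(T_n+1)}}q\le2\beta+J_n(w).$$

Choose $w$ for which this holds for all $n$ and $J(w)=0$. Letting $n\to\infty$, we get
$$\mathbb E\Big[\frac{1-e^{-q(T^q+1)}}q\Big]\le2\beta .$$
By Fatou's lemma as $q\downarrow0$,
$$\mathbb E[T+1]\le2\beta.\tag{4.3}$$

**Step 3: the distribution of $X_T$.** By (4.3), $T^q\le T<\infty$ almost surely. Let $f\ge0$ be bounded and continuous. By (4.2), $\mathbb E[e^{-qT_n}f(X_{T_n})]\le\int f\,d\mu$. Let $n\to\infty$ and then $q\downarrow0$. Since $X$ has continuous paths, we get $\mathbb Ef(X_T)\le\int f\,d\mu$.

So the distribution of $X_T$ is a probability measure dominated by $\mu$, and it must equal $\mu$. Thus $T$ is a natural embedding time. By Theorem 1.2(2), equality holds in (4.3).

**Step 4: the tail.** Fix $q$ again, and put $v_n(t):=\mathbb P(T_n+1>t)$. For $s,t\ge1$, the restrictions of $X$ to $[0,s-1]$ and $[s,s+t-1]$ are independent. Since the rate increases with time, (2.3) and stationarity give
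$$v_n(s+t)\le v_n(s)\,v_n(t).$$
The decreasing limit $v:=\lim_nv_n$ satisfies the same inequality. By (4.3), it also satisfies $v(t)\le\mathbb P(T+1\ge t)\le2\beta/t$. Hence $v(t)\le2^{-\lfloor t/(4\beta)\rfloor}$.

For $t\ge1$, the variable $A_{t-1}$ has the same distribution under $\mathbb P^t_w$ as under $\mathbb P$. So $p^n_t(w)\le v_n(t)$ for all $t\ge0$, for $\mu$-almost every $w$. By dominated convergence,
$$J\le\int_0^\infty(1+t)^2\,2^{-\lfloor t/(4\beta)\rfloor}dt=:\frac1\alpha\qquad\mu\text{-almost everywhere}.$$
The constant $\alpha>0$ does not depend on $q$, and $\lim_na_n\ge\alpha$ holds $\mu$-almost everywhere. By (2.3) and monotone convergence,
$$\mathbb P(T^q>t)\le\lim_n\mathbb P(T_n>t)\le\mathbb E\exp\Big(-\alpha\int_0^t(1+s)^2\,\Gamma(ds)\Big).$$
By (2.6) with $\lambda_j=\alpha(1+j)^2$, the right side is at most $C\Lambda(t)$. Letting $q\downarrow0$ gives $\mathbb P(T>t)\le C\Lambda(t)$. ∎

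## 5. Brownian bridge embedded by looking ahead

In this section we prove Theorem 1.3. We first build a time with the required tail, by stopping faster when a long gap in $\mathcal Z$ lies ahead. We then use this time only on an event of small probability, and correct the resulting bias within a bounded time.

*Proof of Theorem 1.3.* Until the last step, all auxiliary variables are independent of $B$ and of each other.

**Step 1: a time with the required tail.** By (2.1), choose $\epsilon>0$ such that $\Lambda(t)\le Ce^{-4\epsilon t}$. For integers $j\ge0$, let $d_j:=\inf(\mathcal Z\cap[j+2,\infty))$ and $R_j:=e^{\epsilon d_j}$. With a standard exponential variable $\mathbf e'$, define
$$A'_t:=\int_0^tR_{\lfloor s\rfloor}\,\Gamma(ds),\qquad T':=\inf\{t\ge0;\ A'_t>\mathbf e'\}.$$

Let $Y$ be as in Proposition 2.6, with $\lambda_j:=e^{\epsilon j}\le R_j$. If $F\le t$ and $\lfloor G_t\rfloor=j$, then $d_j\ge t$, so $R_j\ge e^{\epsilon t}$. Summing (2.7) over $j$ with $\lambda=e^{\epsilon t}$, we obtain
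$$\mathbb P(F\le t<T')\le C(t+1)e^{-\epsilon t}\Lambda(t).\tag{5.1}$$
In particular, $T'$ is finite almost surely.

The variable $R_{\lfloor t\rfloor}$ depends only on the increments after $t+1$, and $Y_{t-1}$ only on those before $t$. Also, $d_j$ is distributed as $j+2+F$. So by (2.6), for almost every $(t,w)$,
$$\mathbb E^t_w\big[R_{\lfloor t\rfloor}^2\,e^{-2A'_t}\big]\le\mathbb E\big[R^2_{\lfloor t\rfloor}\big]\,\mathbb EY_{t-1}\le Ce^{-2\epsilon t}.\tag{5.2}$$

**Step 2: independent trials.** For $0\le i<n$, apply the rule of Theorem 4.1 to $(B_{2i+u}-B_{2i};\,u\ge0)$, with its own exponential variable. Call trial $i$ a success if the resulting time $T_*^{(i)}$ is at most $1$. A successful trial proposes the time $2i+T_*^{(i)}$.

Trial $i$ uses only the increments on $[2i,2i+2]$. So the trials are independent, with success probability $\gamma:=\int_0^1g>0$. Since $T_*$ is independent of $X_{T_*}$, given the set of successful trials, the windows at the proposed times are independent with distribution $\mu$.

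Let $E_n$ be the event that at least two trials succeed, and put $\psi_n:=\mathbb P(E_n^c\mid B)$. Conditioning on $X_t$ affects at most two trials. Hence
$$\mathbb E^t_w\,\psi_n^2\le\mathbb E^t_w\,\psi_n\le\eta_n:=\mathbb P(\mathrm{Bin}(n-2,\gamma)\le1),$$
and $\eta_n\to0$. By Lemma 2.2(1), the measure $\mathbb P(E_n^c,\,X_{T'}\in dw)$ has the $\mu$-density
$$f_n(w):=\int_0^\infty\mathbb E^t_w\big[\psi_n\,R_{\lfloor t\rfloor}\,e^{-A'_t}\big]\,dt .$$
By the Cauchy–Schwarz inequality and (5.2), $f_n\le C\sqrt{\eta_n}$ almost everywhere, with $C$ independent of $n$. Fix $n$ so large that $f_n\le\frac14$.

**Step 3: correcting the bias.** Since $\int f_n\,d\mu=\mathbb P(E_n^c)$, the function $h:=(1-f_n)/\mathbb P(E_n)$ is a probability density with respect to $\mu$, and $\frac34\le h\le\frac43$.

On $E_n^c$, put $T:=T'$. On $E_n$, let $\xi_1$ and $\xi_2$ be the windows at the first two proposed times. Let $T$ be the first of these times with probability $\frac12(1+h(\xi_1)-h(\xi_2))$, and the second otherwise. By symmetry, for bounded measurable $f$,
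$$\mathbb E[f(X_T)\mid E_n]=\iint f(w)\big(1+h(w)-h(w')\big)\,\mu(dw')\,\mu(dw)=\int fh\,d\mu .$$
So $X_T$ has $\mu$-density $\mathbb P(E_n)h+f_n=1$, and $T$ is an embedding time.

On $E_n$ we have $T\le2n$. Hence for $t\ge2n$,
$$0\le\mathbb P(T>t)-\Lambda(t)=\mathbb P(F\le t<T)\le\mathbb P(F\le t<T').$$
Now (5.1) gives the required bound with $c=\epsilon/2$. Enlarging $C$ covers $t<2n$.

**Step 4: removing the randomization.** The triple $(F,T,X_T)$ is a measurable function of $\mathcal H$-measurable data and finitely many auxiliary variables. By Lemma 2.4, all the auxiliary variables can be generated from $\mathbf e$ without changing the distribution of this triple. Then $T$ is a measurable function of $(B_t;\,t\ge0)$. ∎

**Remark 5.1.** The lower bound on the mean in Theorem 1.2(2) also fails without adaptedness. Construct $T_*$ with an exponential variable independent of $B$, and write its conditional distribution given $B=\omega$ as $D_t(\omega)\,\Gamma(dt)$, where $D_t=k_t(X_t)e^{-A_t}$. Let $\omega'$ be obtained from $\omega$ by exchanging the increments on $[0,2]$ and $[2,4]$. For $r,s\in[0,1]$, move the mass
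$$\frac{\min\{D_{2+s}(\omega),\,D_{2+r}(\omega')\}}{1+\Gamma[0,1]+\Gamma[2,3]}\ \Gamma(dr)\,\Gamma(2+ds)$$
from time $2+s$ to time $r$. This removes no more mass than is present. The distribution of the window is unchanged, by the symmetry $(\omega,r,s)\mapsto(\omega',s,r)$, while the mean strictly decreases.

Two constants are not determined here: the least mean over all embedding times, which lies in $[\mathbb EF,\ 2e^{x^2/2}-1)$, and the best constant $C$ in Theorem 1.2(1).
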